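\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oG}{\overrightarrow{G}}
\newcommand{\oH}{\overrightarrow{H}}

\begin{document}

\title{On arc-density of $QR_7$-critical oriented graphs and the oriented chromatic number of planar graphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $QR_7$ be the Paley tournament on seven vertices. We prove that an oriented graph on $n$ vertices which is critical for homomorphisms to $QR_7$ has at least $\frac{3n-2}{2}$ arcs, and that equality occurs for infinitely many $n$. It follows that seven colors suffice for an oriented coloring of any planar or projective planar graph of girth at least $6$. This matches a lower bound of Marshall, so the oriented chromatic number of planar graphs of girth at least $6$ is exactly $7$. The upper bound $11$ dates from 1999, and a recent theorem of Jafari yields $9$. As a second application, we prove Sopena's conjecture on oriented $7$-colorings of subcubic graphs for all graphs of girth at least $150$ and for almost all cubic graphs.
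\end{abstract}

\section{Introduction}

An \textit{oriented graph} $\oG$ is obtained from a finite simple graph $G$ by giving each edge a direction. We write $V(\oG)$ and $A(\oG)$ for its sets of vertices and arcs. Terms such as girth, degree and planarity refer to $G$.

A \textit{homomorphism} of $\oG$ to an oriented graph $\oH$ is a map $V(\oG)\to V(\oH)$ that sends arcs to arcs and preserves their directions. When one exists, we write $\oG\to\oH$ and call $\oG$ \textit{$\oH$-colorable}. The \textit{oriented chromatic number} $\chi_o(\oG)$ is the least order of an oriented graph $\oH$ with $\oG\to\oH$. We call $\oG$ \textit{$\oH$-critical} if all its proper subgraphs are $\oH$-colorable while $\oG$ itself is not.

Let $Q=\{1,2,4\}$ be the set of nonzero squares in $\Z_7$. The \textit{Paley tournament} $QR_7$ has vertex set $\Z_7$, with an arc from $i$ to $j$ whenever $j-i\in Q$. We prove the following density bound.

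\begin{theorem}\label{th main}
If $\oG$ is a $QR_7$-critical oriented graph, then
$$|A(\oG)|\geq \frac{3|V(\oG)|-2}{2}.$$
For every $t\geq1$, equality holds for some planar $QR_7$-critical oriented graph on $4t+2$ vertices.
\end{theorem}

\subsection{Preliminaries}

For a set $X$ of vertices of a graph $G$, we write $G[X]$ for the subgraph induced by $X$ and $d(X)$ for the number of edges with exactly one end in $X$.

The word \textit{triple} is reserved for the subsets of $\Z_7$ of the form $s+Q$ or $s-Q$, where $s\in\Z_7$. We call the former \textit{positive} and the latter \textit{negative}. They are the out-neighborhoods and the in-neighborhoods of $QR_7$. Translating a triple keeps its sign, and negating it changes its sign.

\begin{observation}\label{obs triples}
Let $L$ and $L'$ be triples.
\begin{enumerate}[(i)]
\item If they have the same sign, then $L'$ is a translate of $L$, and either $L=L'$ or $|L\cap L'|=1$.
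\item If they have opposite signs, then $L\cap(L'+s)=\emptyset$ for exactly one $s\in\Z_7$, and the set of all $s$ with $|L\cap(L'+s)|=2$ is a triple.
\item Some triple is disjoint from $L$.
\item If $B\subseteq\Z_7$ has at least $1$, $2$ or $3$ elements, then $B+L$ misses at most $4$, $2$ or $1$ elements of $\Z_7$, respectively.
\end{enumerate}
\end{observation}

\begin{proof}
Each nonzero element of $\Z_7$ equals $q-q'$ for exactly one pair $(q,q')\in Q^2$. This gives (i). The number of pairs $(q,q')\in Q^2$ with $q+q'=s$ is $0$ for $s=0$, is $1$ for $s\in Q$, and is $2$ for $s\in -Q=\{3,5,6\}$. This gives (ii) and (iii), and shows that no triple has both signs. By (i), two distinct translates of $L$ cover five elements and three cover at least six, which gives (iv).
\end{proof}

\subsection{Motivations and applications}

Let $\mathcal P_g$ be the family of planar graphs of girth at least $g$, and let $\chi_o(\mathcal P_g)$ be the largest oriented chromatic number of an orientation of a member of $\mathcal P_g$. Determining these numbers is the oriented counterpart of the Four-Color Theorem and Gr\"otzsch's Theorem, and it has been a central problem of the subject since the 1990s (see the survey~\cite{survey}).

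One way to bound such parameters is to show that critical graphs are dense. Kostochka and Yancey~\cite{KY} derived Gr\"otzsch's Theorem in this way using the potential method. Das, Pavan, Sen and Taruni~\cite{DPST} brought that method to oriented graphs, and their work is our starting point. They showed that, with four exceptions, a pushably $3$-critical oriented graph on $n$ vertices has at least $\frac{15n+2}{13}$ arcs. These are the critical graphs for homomorphisms to a certain orientation of $K_{2,2,2}$.

The values of $\chi_o(\mathcal P_g)$ for $3\leq g\leq 11$ are listed in~\cite{DPST} as long standing open problems. Since then, Cranston, Li, Su, Wang and Wei~\cite{CLSWW} have extended the equality $\chi_o(\mathcal P_g)=5$ from $g\geq12$~\cite{BIK} to $g\geq10$. To our knowledge, no exact value has been found for any $g\leq9$.

Consider $g=6$. Borodin, Kostochka, Ne\v set\v ril, Raspaud and Sopena~\cite{BKNRS} proved that $\chi_o(\mathcal P_6)\leq11$. Borodin and Ivanova~\cite{BI} showed that seven colors suffice when the girth is at least $7$. A recent theorem of Jafari~\cite{Jafari} gives a $\Z_q$-flow with values in $\{1,\dots,k+1\}$, where $1\leq k<q$, in every orientation of a graph whose fractional spanning tree packing number is at least $q/k$. Applied to the planar dual with $q=9$ and $k=3$, it yields $\chi_o(\mathcal P_6)\leq9$. With $q=7$ and $k=2$ it again requires girth $7$. The best lower bound is due to Marshall.

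\begin{theorem}[\cite{Marshall}]\label{th Marshall}
Some oriented planar graph of girth $6$ has oriented chromatic number at least $7$.
\end{theorem}

Theorem~\ref{th main} closes this gap.

\begin{theorem}\label{th planar}
An oriented graph $\oG$ admits a homomorphism to $QR_7$ in each of the following cases:
\begin{enumerate}[(i)]
\item every nonempty subgraph $H$ of $G$ satisfies $|E(H)|\leq\frac32(|V(H)|-1)$;
\item $G$ is planar or projective planar and has girth at least $6$.
\end{enumerate}
In particular, $\chi_o(\mathcal P_6)=7$.
\end{theorem}

\begin{proof}
Otherwise $\oG$ has a $QR_7$-critical subgraph $\oH$, say with $n$ vertices and $m$ arcs. By Theorem~\ref{th main} we have $2m\geq3n-2$, which is impossible in case~(i).

In case~(ii), note that $H$ is connected and has minimum degree at least $2$. It has a cellular embedding in the sphere or the projective plane, in which every facial walk contains a cycle. Hence there are at most $m/3$ faces, and Euler's formula gives $n-m+m/3\geq1$. Thus $2m\leq3n-3$, a contradiction.

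The last assertion follows from (ii) and Theorem~\ref{th Marshall}.
\end{proof}

A flow with values in an abelian group is \textit{antisymmetric}~\cite{NR} if no two arcs, distinct or not, have values that sum to zero. For $6$-edge-connected graphs, DeVos, Ne\v set\v ril and Raspaud~\cite{DNR} found such flows in a group of order $18$, and Jafari's theorem gives order $9$. For planar graphs we obtain the optimal order. Loops and parallel edges are allowed in the next statement.

\begin{corollary}
Every orientation of a $6$-edge-connected planar multigraph has an antisymmetric $\Z_7$-flow. No abelian group of smaller order has this property.
\end{corollary}

\begin{proof}
The flows of a connected plane multigraph are the functions that assign to each arc the difference of the colors on its two sides, for some coloring of the faces by group elements. The dual of a $6$-edge-connected plane multigraph has girth at least $6$, so Theorem~\ref{th planar} gives a flow with values in $Q$.

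For the second assertion, take the graph of Theorem~\ref{th Marshall}, adding bridges if necessary to make it connected. An antisymmetric $\Gamma$-flow of its dual gives a homomorphism to an oriented Cayley graph of $\Gamma$. Hence $|\Gamma|\geq7$.
\end{proof}

Our second application concerns bounded degree. Sopena~\cite{Sopena} conjectured in 1997 that every connected oriented graph of maximum degree $3$ has oriented chromatic number at most $7$. Duffy~\cite{Duffy} proved the bound $8$. Duffy, MacGillivray and Sopena~\cite{DMS} showed that a connected subcubic oriented graph is $QR_7$-colorable if it is not cubic and has no source or sink of degree $3$; see also~\cite{OP}. Cubic graphs are slightly too dense for Theorem~\ref{th planar}(i), but the stronger statement behind Theorem~\ref{th main} reaches most of them.

\begin{theorem}\label{th cubic}
\begin{enumerate}[(i)]
\item Every oriented graph of maximum degree at most $3$ and girth at least $150$ is $QR_7$-colorable.
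\item Let $G$ be a uniformly random cubic graph on $n$ labeled vertices, where $n$ is even. With probability tending to $1$ as $n\to\infty$, every orientation of $G$ is $QR_7$-colorable.
\end{enumerate}
\end{theorem}

We have not optimized the constant $150$. Sopena's conjecture remains open in general. It cannot be proved with $QR_7$ alone, since the smallest of our tight examples for Theorem~\ref{th main} is subcubic. That example is planar and has girth $4$, which suggests the following questions.

\begin{problem}
Is every oriented subcubic graph of girth at least $5$ $QR_7$-colorable? Is every oriented planar graph of girth at least $5$?
\end{problem}

The proof of Theorem~\ref{th main} uses a potential and a gap lemma, as in~\cite{DPST,KY}. In those papers, a colored subgraph is replaced by a copy of the target. This does not work here, because $QR_7$ is far too dense. We therefore allow the condition on each edge to be translated by an element of $\Z_7$, so that a colored subgraph can be contracted to a single vertex. Enlarging a coloring problem in this way is familiar from group coloring~\cite{JLPT} and correspondence coloring~\cite{DP}. Deleting a vertex and adding an arc between nearby vertices, as we do in Lemma~\ref{lem potential}, was used for subcubic graphs in~\cite{DMS,OP}. The main step is Lemma~\ref{lem key}, which handles the case in which no useful arc can be added without creating a dense subgraph. No part of the proof uses a computer.

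\section{Proof of Theorem~\ref{th main}}

A \textit{system} $S$ consists of a finite set $V(S)$ of vertices and a finite family of constraints on a map $f:V(S)\to\Z_7$. Each constraint joins two distinct vertices $u,v$ and has the form
$$f(v)-f(u)\in L.$$
We identify it with the constraint $f(u)-f(v)\in-L$. There are three kinds:
\begin{itemize}
\item \textit{weak} constraints, where $|L|=6$, of weight $1$;
\item \textit{strong} constraints, where $L$ is a triple, of weight $2$;
\item \textit{rigid} constraints, where $|L|=1$, of weight $3$.
\end{itemize}
Several constraints may join the same two vertices. A \textit{coloring} of $S$ is a map $f$ satisfying all the constraints. Adding a constant to a coloring gives another coloring.

For $X\subseteq V(S)$, let $S[X]$ be the system formed by $X$ and the constraints with both ends in $X$, and let $w(X)$ be the total weight of these constraints. We write $S-v$ for $S[V(S)\setminus\{v\}]$. The \textit{potential} of $X$ is
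$$\rho(X)=3|X|-w(X).$$
The system is \textit{sparse} if $\rho(X)\geq3$ for every nonempty $X$. We will deduce Theorem~\ref{th main} from the following statement.

\begin{theorem}\label{th system}
Every sparse system has a coloring.
\end{theorem}

We first describe contraction. Let $\Pi$ be a partition of $V(S)$, and let $g:V(S)\to\Z_7$ restrict to a coloring of $S[X]$ for each $X\in\Pi$. The \textit{quotient} of $S$ by $(\Pi,g)$ is the system on the vertex set $\Pi$ defined as follows. Each constraint $f(v)-f(u)\in L$ of $S$ with $u\in X$ and $v\in Y$, for distinct parts $X$ and $Y$, becomes the constraint
$$h(Y)-h(X)\in L+g(u)-g(v),$$
which is of the same kind. If $h$ is a coloring of the quotient, then setting $f(u)=g(u)+h(X)$ for $u\in X\in\Pi$ gives a coloring of $S$. If $\mathcal Y\subseteq\Pi$ is nonempty and has union $Y$, then its potential $\rho'$ in the quotient satisfies
\begin{equation}\label{eq quotient}
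\rho'(\mathcal Y)-3=\bigl(\rho(Y)-3\bigr)-\sum_{X\in\mathcal Y}\bigl(\rho(X)-3\bigr).
\end{equation}

Suppose that Theorem~\ref{th system} is false. Let $M$ be a sparse system without a coloring that has as few vertices as possible, and write $V=V(M)$. Two vertices of a sparse system are joined by a single rigid constraint, or by one strong and at most one weak constraint, or by at most three weak constraints. In each case some difference of colors is allowed. Therefore $|V|\geq3$.

\begin{lemma}\label{lem extension}
Let $X\subseteq U\subseteq V$ with $|X|\geq2$. If $\rho(Y)\geq\rho(X)$ whenever $X\subseteq Y\subseteq U$, then every coloring of $M[X]$ extends to $M[U]$.
\end{lemma}

\begin{proof}
Extend the given coloring arbitrarily to a map $g:U\to\Z_7$, and partition $U$ into $X$ and singletons. Singletons have potential $3$, so~\eqref{eq quotient} shows that the quotient of $M[U]$ is sparse. It has fewer vertices than $M$, and so it has a coloring $h$. We may assume that $h(X)=0$. The resulting coloring of $M[U]$ agrees with $g$ on $X$.
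\end{proof}

\begin{lemma}[Gap Lemma]\label{lem gap}
If $X\subsetneq V$ and $|X|\geq2$, then $\rho(X)\geq4$.
\end{lemma}

\begin{proof}
By minimality, $M[X]$ has a coloring. If $\rho(X)=3$, then Lemma~\ref{lem extension} extends it to $M$, a contradiction.
\end{proof}

In particular, the constraints joining two vertices of $M$ have total weight at most $2$. So $M$ has no rigid constraint, and the ends of a strong constraint are joined by no other constraint. The Gap Lemma also lets us impose extra conditions on proper subsystems.

\begin{lemma}\label{lem add}
Let $U\subsetneq V$, and let $a,b\in U$ be distinct.
\begin{enumerate}[(i)]
\item For every $s\in\Z_7$, some coloring $f$ of $M[U]$ satisfies $f(b)-f(a)\neq s$.
\item For every triple $L$, either some coloring $f$ of $M[U]$ satisfies $f(b)-f(a)\in L$, or there is a set $X\subseteq U$ with $a,b\in X$ and $\rho(X)=4$.
\end{enumerate}
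\end{lemma}

\begin{proof}
Add the required condition to $M[U]$ as a new constraint. Only the sets containing both $a$ and $b$ lose potential, and these had potential at least $4$ by Lemma~\ref{lem gap}. In (i) they lose $1$, so the new system is sparse. In (ii) they lose $2$, so the new system is sparse unless one of them had potential $4$. If the new system is sparse, then it has a coloring by the minimality of $M$.
\end{proof}

\subsection{List of reducible configurations of $M$}

An \textit{$(i,j)$-vertex} is a vertex incident with exactly $i$ strong and $j$ weak constraints. Its \textit{weighted degree} is $\deg_w(v)=2i+j$. A configuration is \textit{reducible} if it cannot occur in $M$.

When we try to color $v$, we write a strong constraint at $v$ as $f(v)\in f(a)+L$, and we call $f(a)+L$ the \textit{list} that it gives to $v$. We write a weak constraint as $f(v)\neq f(a)+s$, and we say that it \textit{forbids} the color $f(a)+s$.

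\subsubsection{Using minimality}

\begin{lemma}\label{lem minimal}
The following configurations are reducible.
\begin{enumerate}[(C1)]
\item A $(0,j)$-vertex with $j\leq6$.
\item A $(1,j)$-vertex with $j\leq2$.
\item A $(2,0)$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. In \textbf{(C1)}, any coloring of $M-v$ forbids at most six of the seven colors. In \textbf{(C2)}, it forbids at most two of the three colors in the list of $v$.

In \textbf{(C3)}, let $a$ and $b$ be the two neighbors of $v$, which are distinct. By Observation~\ref{obs triples}(i) and~(ii), the two lists of $v$ are disjoint for at most one value of $f(b)-f(a)$. Lemma~\ref{lem add}(i) gives a coloring of $M-v$ that avoids this value.

In each case some coloring of $M-v$ extends to $M$, a contradiction.
\end{proof}

\subsubsection{Using potential}

The next lemma says that if we can move neither of two colors out of a given triple, then we can make the two colors match.

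\begin{lemma}\label{lem key}
Let $v$ be a vertex of weighted degree $5$, and let $z,a,b\in V\setminus\{v\}$ with $z\notin\{a,b\}$, where possibly $a=b$. Suppose that the constraints between $v$ and $\{z,a,b\}$ have total weight at least $4$. Let $K_a,K_b$ be triples and let $\pi:K_a\to K_b$ be a bijection. Then $M-v$ has a coloring $f$ with $f(z)=0$ such that
$$f(a)\notin K_a,\qquad\text{or}\qquad f(b)\notin K_b,\qquad\text{or}\qquad f(b)=\pi(f(a)).$$
\end{lemma}

\begin{proof}
Put $U=V\setminus\{v\}$. We first show that
\begin{equation}\label{eq five}
\rho(W)\geq5\qquad\text{whenever }\{z,a,b\}\subseteq W\subseteq U.
\end{equation}
If $W=U$, then $\rho(W)=\rho(V)-3+5\geq5$. Otherwise, Lemma~\ref{lem gap} gives $4\leq\rho(W\cup\{v\})\leq\rho(W)+3-4$, as required.

We may assume that every coloring $f$ of $M[U]$ with $f(z)=0$ has $f(a)\in K_a$ and $f(b)\in K_b$. Apply Lemma~\ref{lem add}(ii) to $z,a$ and a triple disjoint from $K_a$. This gives a set $X\subseteq U$ with $z,a\in X$ and $\rho(X)=4$. In the same way we get $Y\subseteq U$ with $z,b\in Y$ and $\rho(Y)=4$.

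Let $c$ be the total weight of the constraints between $X\setminus Y$ and $Y\setminus X$. By~\eqref{eq five},
$$5\leq\rho(X\cup Y)=\rho(X)+\rho(Y)-\rho(X\cap Y)-c\leq 4+4-3=5.$$
Hence $c=0$, $\rho(X\cap Y)=3$ and $\rho(X\cup Y)=5$. Lemma~\ref{lem gap} now gives $X\cap Y=\{z\}$. So any coloring of $M[X]$ and any coloring of $M[Y]$ that both vanish at $z$ combine into a coloring of $M[X\cup Y]$. By~\eqref{eq five} and Lemma~\ref{lem extension}, this coloring extends to $M[U]$.

Let $D_a$ be the set of colors taken by $a$ in the colorings of $M[X]$ that vanish at $z$. Define $D_b$ in the same way from $M[Y]$. Both sets have at least two elements by Lemma~\ref{lem add}(i). By the previous paragraph and our assumption, $D_a\subseteq K_a$ and $D_b\subseteq K_b$. Since $|K_b|=3$, the sets $\pi(D_a)$ and $D_b$ intersect. We can therefore choose the two colorings so that $f(b)=\pi(f(a))$, combine them, and extend the result to $M[U]$.
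\end{proof}

\begin{lemma}\label{lem potential}
The following configurations are reducible.
\begin{enumerate}[(P1)]
\item A $(2,1)$-vertex whose two lists have opposite signs.
\item A $(2,1)$-vertex whose two lists have the same sign.
\item A $(1,3)$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be such a vertex, so that $\deg_w(v)=5$. In the first two cases, write the constraints at $v$ as
$$f(v)\in f(a)+L_a,\qquad f(v)\in f(b)+L_b,\qquad f(v)\neq f(z)+s.$$
The vertices $a,b,z$ are distinct by Lemma~\ref{lem gap}.

\medskip

\noindent\textbf{(P1)} By Observation~\ref{obs triples}(ii), there is a triple $D$ such that the two lists share two colors whenever $f(b)-f(a)\in D$. A coloring of $M-v$ with this property would extend to $v$. So Lemma~\ref{lem add}(ii) gives a set $X\subseteq V\setminus\{v\}$ with $a,b\in X$ and $\rho(X)=4$. Then $\rho(X\cup\{v\})\leq4+3-4=3$, and Lemma~\ref{lem gap} forces $X\cup\{v\}=V$. But now $\rho(V)=4+3-5=2$, although $M$ is sparse.

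\medskip

\noindent\textbf{(P2)} Here $L_b=L_a+t$ for some $t\in\Z_7$. Apply Lemma~\ref{lem key} with
$$K_a=s-L_a,\qquad K_b=s-L_b,\qquad \pi(k)=k-t,$$
and let $f$ be the resulting coloring. As $f(z)=0$, the forbidden color at $v$ is $s$. The two lists share a color by Observation~\ref{obs triples}(i). If $f(a)\notin K_a$ or $f(b)\notin K_b$, then one of the lists misses $s$, so we can give the shared color to $v$. Otherwise $f(b)=f(a)-t$. Then the two lists are equal, and they contain a color other than $s$. Thus $f$ extends to $M$, a contradiction.

\medskip

\noindent\textbf{(P3)} Write the strong constraint and two of the weak constraints at $v$ as
$$f(v)\in f(z)+L,\qquad f(v)\neq f(a)+s,\qquad f(v)\neq f(b)+t.$$
They have total weight $4$, and $z\notin\{a,b\}$ by Lemma~\ref{lem gap}. Apply Lemma~\ref{lem key} with
$$K_a=L-s,\qquad K_b=L-t,\qquad\pi(k)=k+s-t.$$
In the resulting coloring $f$, the list of $v$ is $L$. Either one of the colors $f(a)+s$ and $f(b)+t$ lies outside $L$, or these two colors are equal. So these two weak constraints together forbid at most one color of $L$. The third forbids at most one more. Thus $f$ extends to $M$, a contradiction.
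\end{proof}

\subsection{Counting charges}

\begin{proof}[Proof of Theorem~\ref{th system}]
Give each vertex $v$ of $M$ the charge $ch(v)=\deg_w(v)-6$. The total charge is
$$\sum_{v\in V}ch(v)=2w(V)-6|V|=-2\rho(V)\leq-6.$$
A vertex of negative charge is a $(0,j)$-vertex with $j\leq5$, a $(1,j)$-vertex with $j\leq3$, or a $(2,j)$-vertex with $j\leq1$. Lemmas~\ref{lem minimal} and~\ref{lem potential} exclude all of these. So every charge is nonnegative without any discharging, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th main}]
Regard $\oG$ as a system with the strong constraint $f(v)-f(u)\in Q$ for each arc $uv$. Its colorings are the homomorphisms to $QR_7$. For a subgraph $H$ of $G$, write $\rho(H)=3|V(H)|-2|E(H)|$. We must show that $\rho(G)\leq2$.

Suppose that $\rho(G)\geq3$. Choose a partition $\Pi$ of $V(\oG)$ that minimizes $\sum_{X\in\Pi}(\rho(X)-3)$. The partition into singletons has value $0$, and the partition with one part has value at least $0$. As $\oG$ has at least two vertices, we may take $\Pi$ to have at least two parts. By criticality, each part has a coloring, so we can form a quotient. Merging any set of parts does not decrease the value of $\Pi$, so this quotient is sparse by~\eqref{eq quotient}. It has a coloring by Theorem~\ref{th system}. Hence $\oG\to QR_7$, a contradiction.

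\medskip

For tightness, let $t\geq1$ and construct $\oG_t$ from vertices $u_0,\dots,u_t$ as follows. For $1\leq i\leq t$, add a new directed path $x_iy_iz_i$ and all four arcs from $\{u_{i-1},u_i\}$ to $\{x_i,z_i\}$. These five vertices induce a copy of $K_{2,3}$. Finally, add a directed path $u_0pu_t$ through a new vertex $p$. The graph $\oG_t$ is planar and has $4t+2$ vertices and $6t+2$ arcs, so $\rho(G_t)=2$.

In a homomorphism to $QR_7$, the ends of a directed path with two arcs get distinct colors. So the colors of $u_{i-1}$ and $u_i$ have two common out-neighbors, and they are equal by Observation~\ref{obs triples}(i). Then $u_0$ and $u_t$ have the same color, which the path $u_0pu_t$ prevents. Hence $\oG_t$ contains a $QR_7$-critical subgraph $\oH$, and $\rho(H)\leq2$ by the first part. We show that $H=G_t$.

The graph $G_t$ is a ring of $t+1$ pieces, glued at $u_0,\dots,u_t$: the $t$ copies of $K_{2,3}$ and the path $u_0pu_t$. Every nonempty subgraph of a piece has potential at least $3$. This property is preserved by disjoint unions and by gluing at a single vertex. Therefore $H$ contains all of $u_0,\dots,u_t$.

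A subgraph of $K_{2,3}$ with at least two vertices has potential $3$ only if it is the whole of $K_{2,3}$. A subgraph of $u_0pu_t$ containing both ends has potential at least $5$, with equality only for the whole path. Each $u_i$ lies in two pieces, so
$$\rho(H)\geq3t+5-3(t+1)=2,$$
with equality only if $H=G_t$. Thus $\oG_t$ is $QR_7$-critical.
\end{proof}

\section{Proof of Theorem~\ref{th cubic}}

In the system of an oriented cubic graph, the potential of a set $W$ equals $d(W)$. So only the sets with $d(W)\leq2$, including the whole vertex set, violate sparsity. We repair them by deleting a few small trees and putting new constraints on their leaves. We will use the fact that a nonempty set $Y$ inducing a forest in a cubic graph satisfies $d(Y)\geq|Y|+2$.

A \textit{site} of a cubic graph $G$ is a pair $(X,r)$, with $r\in X\subseteq V(G)$, such that the following hold for some integer $m\geq1$.
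\begin{enumerate}[(S1)]
\item The vertices at distance at most $m+5$ from $r$ lie in $X$ and induce a tree.
\item If $Y_1,Y_2$ are disjoint proper subsets of $X$ with $d(Y_1)+d(Y_2)\leq d(X)+43$, then one of them has at most $m$ vertices.
\end{enumerate}

\subsection{A reducible tree}

Fix an orientation of $G$ and a site $(X,r)$. Root the tree in (S1) at $r$. A vertex at depth $4$ is \textit{straight} if one of its two children is an in-neighbor and the other is an out-neighbor. We define a subtree $T$ by naming its inner vertices and its leaves. Some leaves are called \textit{free}, and the others are paired by \textit{new constraints}.

The root $r$ and its children $x_1,x_2,x_3$ are inner vertices. One child $y_j$ of each $x_j$ is an inner vertex, and the other is a free leaf. The six children of $y_1,y_2,y_3$ are inner vertices. Below each of these six vertices $t$, we proceed as follows.
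\begin{enumerate}[(a)]
\item If both children of $t$ are straight, then they are inner vertices and their four children are leaves. For each child $c$ of $t$, name its children $u,u'$ so that $uc$ and $cu'$ are arcs, and add the strong constraint $f(u)-f(u')\in Q$.
\item Otherwise, choose a child $c$ of $t$ that is not straight. It is an inner vertex, and the other child of $t$ is a free leaf. The children $u,u'$ of $c$ are leaves, and we add the rigid constraint $f(u)=f(u')$.
\end{enumerate}
Suppose that (b) occurs $k$ times, where $0\leq k\leq6$. Then $T$ has $27-k$ leaves, of which $3+k$ are free. All leaves have depth at most $5$, and every edge of $G$ at an inner vertex belongs to $T$.

\begin{lemma}\label{lem tree}
Every assignment of colors to the leaves of $T$ that satisfies the new constraints extends to a homomorphism of the oriented tree $T$ to $QR_7$.
\end{lemma}

\begin{proof}
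For $v\in V(T)$, let $B(v)$ be the set of colors that $v$ can take in a homomorphism of the subtree rooted at $v$ that respects the leaf colors. By Observation~\ref{obs triples}(iv), a child with at least $1$, $2$ or $3$ such colors excludes at most $4$, $2$ or $1$ colors at its parent.

In case~(a), $f(u')-f(u)\in-Q$, so each child $c$ of $t$ has $|B(c)|=2$, and $|B(t)|\geq7-2-2=3$. In case~(b), $|B(c)|=3$, and so $|B(t)|\geq7-1-4=2$. Moving up the tree, we get
$$|B(y_j)|\geq7-2-2=3,\qquad|B(x_j)|\geq7-1-4=2,\qquad|B(r)|\geq7-2-2-2=1.$$
\end{proof}

\subsection{Restoring sparsity}

\begin{lemma}\label{lem sites}
Let $G$ be a cubic graph with sites $(X_1,r_1),\dots,(X_p,r_p)$, where the sets $X_j$ are pairwise disjoint. Suppose that every nonempty set $Z$ with $d(Z)\leq2$ contains some $X_j$. Then every orientation of $G$ is $QR_7$-colorable.
\end{lemma}

\begin{proof}
Fix an orientation, and construct a tree $T_j$ at each site. Start from the system of the oriented graph, delete the inner vertices of all the trees, and add all the new constraints. By Theorem~\ref{th system} and Lemma~\ref{lem tree}, it suffices to show that the resulting system $S$ is sparse.

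Let $W\subseteq V(S)$ be nonempty. Let $\ell_j$ be the number of leaves of $T_j$ in $W$. Let $w_j$ be the total weight of the new constraints of $T_j$ with both ends in $W$. Let $c_j$ be the number of edges of $G[X_j]$ between $W$ and $V(S)\setminus W$. In $S$ we have
\begin{equation}\label{eq cubic}
\rho(W)=d(W)-\sum_jw_j\geq\sum_j(\ell_j+c_j-w_j).
\end{equation}
If $\ell_j=0$, then $w_j=0$, so the $j$th term on the right is nonnegative. If all $\ell_j$ are zero, then $W$ contains no $X_j$, and hence $\rho(W)=d(W)\geq3$. It remains to show that $\ell_j+c_j-w_j\geq3$ whenever $\ell_j\geq1$. Fix such a $j$ and drop the subscript.

Let $k$ be the number of rigid constraints of $T$, and let $\varphi$ be the number of free leaves of $T$ in $W$. A pair of leaves contributes at least $0$ to $\ell-w$ if its constraint is strong, and at least $-1$ if it is rigid. Hence
\begin{equation}\label{eq leaves}
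\ell-w\geq\varphi-k\geq-6.
\end{equation}
We may therefore assume that $c\leq8$. Put $Y_1=X\cap W$ and $Y_2=(X\cap V(S))\setminus W$. At most $27$ edges join these sets to the inner vertices of $T$, so
$$d(Y_1)+d(Y_2)\leq d(X)+27+2c\leq d(X)+43.$$
By (S2), some $Y\in\{Y_1,Y_2\}$ has at most $m$ vertices.

Let $P$ be a component of $G[Y]$ that contains a leaf of $T$. Then $P$ and all its neighbors are within distance $m+5$ of $r$. By (S1), $P$ is a tree, it contains only one leaf of $T$, and its neighbors lie in $X$. At least three edges leave $P$, and exactly one of them goes to an inner vertex of $T$. The others are counted by $c$. Thus $c$ is at least twice the number of leaves of $T$ in $Y$.

If $Y=Y_1$, then $c\geq2\ell$. Since $w\leq3\lfloor\ell/2\rfloor\leq3(\ell-1)$, we get $\ell+c-w\geq3$. If $Y=Y_2$, then $Y$ contains $3+k-\varphi$ free leaves, so $c\geq3+k-\varphi$. Together with~\eqref{eq leaves}, this again gives $\ell+c-w\geq3$. By~\eqref{eq cubic}, $S$ is sparse.
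\end{proof}

\begin{proof}[Proof of Theorem~\ref{th cubic}]
(i) We may assume that $G$ is cubic. Indeed, suppose that $s=\sum_v(3-\deg(v))$ is positive. Take an $s$-regular graph of girth at least $150$, which exists by~\cite{ES}. Replace each of its vertices by a copy of $G$, and attach the $s$ incident edges so that all degrees become $3$. The result is a cubic graph of girth at least $150$ that contains $G$.

Let $Z_1,\dots,Z_p$ be the inclusion-minimal nonempty sets with $d(Z_j)\leq2$. They are pairwise disjoint. For if $Z_i$ and $Z_j$ were distinct and intersecting, then $Z_i\setminus Z_j$ and $Z_j\setminus Z_i$ would be nonempty proper subsets of $Z_i$ and $Z_j$, and
$$d(Z_i\setminus Z_j)+d(Z_j\setminus Z_i)\leq d(Z_i)+d(Z_j)\leq4$$
would contradict minimality. By Lemma~\ref{lem sites}, it suffices to find a site $(X,r)$ with $X\subseteq Z_j$ for each $j$.

As $d(Z_j)\leq2$, the graph $G[Z_j]$ contains a cycle. Choose a minimal set $X\subseteq Z_j$ such that $G[X]$ contains a cycle and $d(X)\leq43$. If $Y_1,Y_2$ are as in (S2), then one of them satisfies $d(Y_i)\leq43$. By the minimality of $X$, it induces a forest, and so it has at most $41$ vertices. Thus (S2) holds with $m=41$.

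Minimality also shows that $G[X]$ has minimum degree at least $2$. So it has exactly $d(X)\leq43$ vertices of degree $2$. Suppressing them gives a cubic graph of girth at least $107$, which has more than $2^{53}$ vertices. At most $43\cdot3\cdot2^{45}<2^{53}$ vertices of $G$ lie within distance $45$ of the suppressed vertices. Hence some $r\in X$ is at distance at least $46$ from all of them. The vertices within distance $46$ of $r$ then lie in $X$, and they induce a tree because the girth exceeds $93$. This is (S1).

\medskip

\noindent (ii) We use three standard facts about a random cubic graph $G$ on $n$ vertices. Each holds with probability tending to $1$.
\begin{itemize}
\item $G$ is $3$-connected (see~\cite{Wormald}).
\item For an absolute constant $h>0$, every set $Y$ with $|Y|\leq n/2$ satisfies $d(Y)\geq h|Y|$ (see~\cite{Bollobas}).
\item For any fixed $R$, there is a vertex $r$ such that the vertices within distance $R$ of $r$ induce a tree. This holds because the expected number of cycles of each fixed length is bounded (see~\cite{Wormald}).
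\end{itemize}
Take $m=\lceil43/h\rceil$ and $R=m+5$. Of two disjoint sets $Y_1,Y_2$ with $d(Y_1)+d(Y_2)\leq43$, the smaller has at most $m$ vertices by the second fact. So $(V(G),r)$ is a site. By the first fact, $V(G)$ is the only nonempty set $Z$ with $d(Z)\leq2$. Lemma~\ref{lem sites} completes the proof.
\end{proof}

\end{document}
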